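\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Isometry degrees of $\ell^p$ via the supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNicholl and Stull proved that, for computable $p \geq 1$, each computable
presentation of $\ell^p$ has an isometry degree, and that for $p \neq 2$ the
degrees that arise are exactly the c.e.\ degrees. We give a short,
self-contained proof. For $p \neq 2$, an explicit formula shows that the
supremum norm can be approximated from above in any computable presentation,
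and the isometry degree is the degree of this norm.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Two computable copies of a structure need not be computably isomorphic, and
one may ask how much information it takes to match them up. For Banach
spaces, the question goes back to Pour-El and Richards \cite{PR}. They showed
that all computable presentations of $\ell^2$ are computably isometric and
that this fails for $\ell^1$. Answering a question of Melnikov
\cite{Melnikov}, McNicholl showed that it fails for every computable
$p \neq 2$ \cite{M15}, and also that the halting set always suffices to
compute an isometry \cite{M17}.

McNicholl and Stull \cite{MS} then located the information needed for each
individual presentation. The \emph{isometry degree} of a computable
presentation $(\ell^p)^\#$ is the least Turing degree, if there is one, that
computes a linear isometry from the standard presentation onto $(\ell^p)^\#$.
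Their results are the following.

\begin{theorem}\label{thm:main.1}
Let $p \geq 1$ be a computable real. The isometry degree of any computable
presentation of $\ell^p$ exists and is c.e.
\end{theorem}

\begin{theorem}\label{thm:main.2}
Let $p \geq 1$ be a computable real other than $2$. A Turing degree is the
isometry degree of some computable presentation of $\ell^p$ if and only if it
is c.e.
\end{theorem}

The proof of Theorem \ref{thm:main.1} in \cite{MS} starts from the main
technical result of \cite{M17}: every computable presentation carries a
computable \emph{disintegration}, a tree of vectors that split into disjointly
supported pieces. The tree is partitioned into almost norm-maximizing chains,
the limits of these chains are analyzed, and a further argument recovers their
norms from an arbitrary isometry. Later work on other Lebesgue spaces
\cite{BM,CMS,FM} also uses disintegrations, and we know of no earlier proof
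that avoids them.

We replace all of this by one formula (Proposition \ref{prop:formula}), which
expresses $\norm{f}_\infty$ as an infimum of quantities built from
$\ell^p$-norms. The formula shows at once that the supremum norm is invariant
under surjective linear isometries and that it can be approximated from above
in every computable presentation. An oracle that computes it knows the
distance from a vector to the coordinate axes, and so can find the axes. No
trees or chains are needed. Neither are the Banach--Lamperti classification of
isometries, effective zero-finding, or enumeration reducibility.

The formula and the resulting criterion (Theorem \ref{thm:criterion}) are, to
our knowledge, new. The other ingredients are borrowed, although we prove
them here. Lemma \ref{lm:overlap} is McNicholl's quantitative form \cite{M17}
of the disjointness test of Hanner and Lamperti \cite{Hanner,Lamperti}.
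Finding points of a closed set from its distance function is a standard
technique; see \cite{BP}. The example in Section \ref{sec:realize} is a
variant of the one in \cite{MS}, for a result first proved in \cite{M15}. The
weighted sum in Section \ref{sec:exists} is the idea behind the compression
theorem of \cite{MS}. We also note that approximate splitting of vectors is
used to detect atoms in \cite{CDDK}, for a different purpose.

Section \ref{sec:back} fixes terminology, and Section \ref{sec:prelim} proves
the formula. Section \ref{sec:criterion} describes the oracles that compute an
isometry. The two theorems are deduced in Sections \ref{sec:realize} and
\ref{sec:exists}.

\section{Background}\label{sec:back}

\subsection{Background from functional analysis}

The scalars may be real or complex; the \emph{rational scalars} are the
elements of $\Q$ or $\Q(i)$ accordingly. We write $e_0, e_1, \ldots$ for the
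standard basis of $\ell^p$. For $f \in \ell^p$, let
$\norm{f}_\infty = \max_j |f(j)|$, so that $\norm{f}_\infty \leq \norm{f}_p$.
The \emph{support} of $f$ is $\{j : f(j) \neq 0\}$, and $f$ is an \emph{atom}
if its support is a singleton. An \emph{isometric isomorphism} is a surjective
linear isometry.

\subsection{Background from computable analysis}

We follow the conventions of \cite{MS,PR}. A \emph{presentation}
$(\ell^p)^\# = (\ell^p, R)$ is given by a sequence $R(0), R(1), \ldots$ whose
linear span is dense in $\ell^p$. The \emph{standard} presentation has
$R(n) = e_n$. The \emph{rational vectors} of $(\ell^p)^\#$ are the finite
linear combinations of the $R(n)$ with rational coefficients. An algorithm
receives such a vector as its list of coefficients.

An oracle $X$ \emph{computes} a real function $F$ \emph{on} $(\ell^p)^\#$ if,
from a rational vector $v$ and $k \in \N$, it computes a rational number
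within $2^{-k}$ of $F(v)$. The presentation is \emph{computable} if
$\norm{\cdot}_p$ can be computed on it with no oracle. A sequence
$\{g_n\}_{n \in \N}$ is an \emph{$X$-computable sequence} of $(\ell^p)^\#$ if,
from $n$ and $k$, $X$ computes a rational vector within $2^{-k}$ of $g_n$. An
isometric isomorphism $T$ of $\ell^p$ onto $(\ell^p)^\#$ is
\emph{$X$-computable} if $\{T(e_n)\}_{n \in \N}$ is an $X$-computable sequence
of $(\ell^p)^\#$. Since $T$ is linear and preserves distances, this agrees
with the usual definition by rational balls.

A real is \emph{right-c.e.} if the set of rationals above it is c.e.; that is,
if it is the infimum of a computable sequence of rationals. The searches below
all rest on the fact that a true strict inequality between $X$-computable reals
is verified by $X$ in finite time.

\section{Preliminaries}\label{sec:prelim}

In this section, $1 \leq p < \infty$ and $p \neq 2$.

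\subsection{Preliminaries from functional analysis}

For $f, g \in \ell^p$, set
\[
\sigma(f,g) = \left|
\frac{\norm{f+g}_p^p + \norm{f-g}_p^p - 2\norm{f}_p^p - 2\norm{g}_p^p}
     {2(2^{p/2} - 2)} \right|^{1/p}.
\]
This function is continuous and symmetric, and it vanishes when $f$ and $g$
have disjoint supports.

\begin{lemma}\label{lm:overlap}
For all $f, g \in \ell^p$ and $j \in \N$,
$\min\{|f(j)|, |g(j)|\} \leq \sigma(f,g)$.
\end{lemma}

\begin{proof}
Let $h(t) = t^{p/2}/(2^{p/2} - 2)$ for $t \geq 0$. The denominator has the
sign of $p - 2$, so $h$ is convex. Let $a, b$ be scalars, and put $s = |a|^2$
and $t = |b|^2$. Assume by symmetry that $s \geq t$. The mean of $|a+b|^2$ and
$|a-b|^2$ is $s + t$, so convexity gives
\begin{align*}
\frac{|a+b|^p + |a-b|^p - 2|a|^p - 2|b|^p}{2(2^{p/2} - 2)}
 &\geq h(s+t) - h(s) - h(t) \\
 &\geq h(2t) - 2h(t) = \min\{|a|,|b|\}^p.
\end{align*}
The second inequality holds because $h(s+t) - h(s)$ is nondecreasing in $s$.
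Summing over the coordinates yields
$\sum_j \min\{|f(j)|, |g(j)|\}^p \leq \sigma(f,g)^p$.
\end{proof}

The supremum norm of $f$ measures how small the pieces can be made when $f$ is
cut into disjointly supported pieces. The next proposition allows arbitrary
pieces, but charges for their overlap.

\begin{proposition}\label{prop:formula}
For every $f \in \ell^p$,
\begin{equation}\label{eq:formula}
\norm{f}_\infty = \inf \left(
 \max_{i \leq n} \norm{u_i}_p
 + \sum_{i < k \leq n} \sigma(u_i, u_k)
 + \Big\| f - \sum_{i \leq n} u_i \Big\|_p \right),
\end{equation}
where the infimum is over all $n \in \N$ and $u_0, \ldots, u_n \in \ell^p$.
\end{proposition}

\begin{proof}
Fix $u_0, \ldots, u_n$ and a coordinate $j$, and choose $m$ for which
$|u_m(j)|$ is largest. By Lemma \ref{lm:overlap},
$|u_i(j)| \leq \sigma(u_i, u_m)$ for $i \neq m$. Hence
\[
|f(j)| \leq \norm{u_m}_p + \sum_{i \neq m} \sigma(u_i, u_m)
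 + \Big\| f - \sum_{i \leq n} u_i \Big\|_p ,
\]
and so $\norm{f}_\infty$ is at most the infimum. For the reverse inequality,
take $u_i = f(i)e_i$. The first term in \eqref{eq:formula} is then at most
$\norm{f}_\infty$, the second is $0$, and the third tends to $0$ as
$n \to \infty$.
\end{proof}

The right side of \eqref{eq:formula} refers only to the linear structure and
the norm of $\ell^p$. This gives the following.

\begin{corollary}\label{cor:invariant}
If $T$ is an isometric isomorphism of $\ell^p$ onto itself, then
$\norm{T(f)}_\infty = \norm{f}_\infty$ for all $f \in \ell^p$.
\end{corollary}

\subsection{Preliminaries from computable analysis}

\begin{corollary}\label{cor:right.ce}
Suppose $p$ is computable and $(\ell^p)^\#$ is a computable presentation. Then
$\norm{v}_\infty$ is right-c.e., uniformly in the rational vector $v$ of
$(\ell^p)^\#$.
\end{corollary}

\begin{proof}
For each $n$, the expression in \eqref{eq:formula} is continuous in
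$u_0, \ldots, u_n$. So the infimum is unchanged if the $u_i$ are restricted to
the rational vectors of $(\ell^p)^\#$. For these, and for $f = v$, the
expression is uniformly computable.
\end{proof}

\section{A criterion for computing isometries}\label{sec:criterion}

\begin{theorem}\label{thm:criterion}
Let $p \geq 1$ be computable, $p \neq 2$, and let $(\ell^p)^\#$ be a
computable presentation. An oracle $X$ computes an isometric isomorphism of
$\ell^p$ onto $(\ell^p)^\#$ if and only if $X$ computes $\norm{\cdot}_\infty$
on $(\ell^p)^\#$.
\end{theorem}

\begin{proof}
Suppose $X$ computes an isometric isomorphism $T$. Given a rational vector $v$
of $(\ell^p)^\#$ and $k \in \N$, search for a rational vector $w$ of the
standard presentation with $\norm{T(w) - v}_p < 2^{-k}$. One exists because
$T$ is onto. We can compute $\norm{w}_\infty$ from the coefficients of $w$. By
Corollary \ref{cor:invariant} it equals $\norm{T(w)}_\infty$, which is within
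$2^{-k}$ of $\norm{v}_\infty$.

Conversely, suppose $X$ computes $\norm{\cdot}_\infty$ on $(\ell^p)^\#$. Let
$A$ be the closed set consisting of $\mathbf{0}$ and the atoms. The distance
from $f$ to $A$ is
\[
d(f) = \big( \norm{f}_p^p - \norm{f}_\infty^p \big)^{1/p},
\]
so $X$ computes $d$ on $(\ell^p)^\#$.

Using $X$, list the rational vectors $v$ of $(\ell^p)^\#$ with
$\norm{v}_p > 2$ and $d(v) < 1$. For each of them, set $v_0 = v$ and search
successively for rational vectors $v_1, v_2, \ldots$ with
\[
\norm{v_{k+1} - v_k}_p < 2^{-k}
\quad\text{and}\quad
d(v_{k+1}) < 2^{-(k+1)}.
\]
Each search succeeds: as $d(v_k) < 2^{-k}$, some point of $A$ is at distance
less than $2^{-k}$ from $v_k$, and any rational vector close enough to that
point will do. The limit $\hat{v} = \lim_k v_k$ lies in $A$ and satisfies
$\norm{\hat{v} - v_k}_p < 2^{1-k}$. Thus $X$ computes $\hat{v}$ uniformly in
$v$. Also $\norm{\hat{v} - v}_p < 2 < \norm{v}_p$, so $\hat{v}$ is nonzero and
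hence an atom.

Every coordinate $j$ is reached in this way. Indeed, a rational vector $v$ with
$\norm{v - 3e_j}_p < 1$ is on the list, and then
$\norm{\hat{v} - 3e_j}_p < 3$, which forces $\hat{v}(j) \neq 0$.

After normalizing the vectors $\hat{v}$, we have an $X$-computable sequence of
unit atoms whose supports cover $\N$. For unit atoms $g$ and $g'$, we have
$\sigma(g,g') = 0$ if their supports differ, and $\sigma(g,g') \geq 1$
otherwise, by Lemma \ref{lm:overlap}. So $X$ can delete each term that has the
same support as an earlier one. What remains is an $X$-computable sequence
$\{\lambda_n e_{\pi(n)}\}_{n \in \N}$ of $(\ell^p)^\#$, where $\pi$ is a
permutation of $\N$ and $|\lambda_n| = 1$. Then
$T(f) = \sum_n f(n) \lambda_n e_{\pi(n)}$ defines the required isometric
isomorphism.
\end{proof}

\section{Each c.e.\ degree occurs as an isometry degree}\label{sec:realize}

Let $p \geq 1$ be computable, $p \neq 2$. Given a c.e.\ degree, choose an
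infinite c.e.\ set $C$ in it and a computable enumeration $c_0, c_1, \ldots$
of $C$ without repetitions. Define disjointly supported unit vectors
\[
f_n = \begin{cases}
 2^{-1/p}(e_{2n} + e_{2k+1}) & \text{if } n = c_k, \\
 e_{2n} & \text{if } n \notin C.
\end{cases}
\]
Let $R(2n) = f_n$ and $R(2k+1) = e_{2k+1}$. The span of these vectors contains
every $e_j$, so $(\ell^p)^\# = (\ell^p, R)$ is a presentation.

To see that it is computable, consider a rational vector
$v = \sum_n \alpha_n f_n + \sum_{k < N} \beta_k e_{2k+1}$, where only finitely
many $\alpha_n$ are nonzero. If $n \notin \{c_0, \ldots, c_{N-1}\}$, then the
support of $f_n$ is disjoint from the supports of all the other terms.
Therefore
\[
\norm{v}_p^p =
 \sum_{k < N} \Big( \tfrac{1}{2}|\alpha_{c_k}|^p
   + |2^{-1/p}\alpha_{c_k} + \beta_k|^p \Big)
 + \sum_{n \notin \{c_0, \ldots, c_{N-1}\}} |\alpha_n|^p ,
\]
which is computable from the coefficients.

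With oracle $C$ we can write $v$ as a finite combination of the $e_j$, and so
compute $\norm{v}_\infty$. Conversely, $\norm{f_n}_\infty$ is $2^{-1/p}$ if
$n \in C$ and is $1$ otherwise, so an oracle that computes
$\norm{\cdot}_\infty$ on $(\ell^p)^\#$ computes $C$. By Theorem
\ref{thm:criterion}, the isometry degree of $(\ell^p)^\#$ is the degree of
$C$.

\section{The isometry degree exists and is c.e.}\label{sec:exists}

Let $p \geq 1$ be computable, and let $(\ell^p)^\# = (\ell^p, R)$ be a
computable presentation.

Suppose first that $p \neq 2$. List the rational vectors of $(\ell^p)^\#$
effectively as $v_0, v_1, \ldots$, and set
\[
r_n = \frac{\norm{v_n}_\infty}{1 + \norm{v_n}_p},
\qquad
r = \sum_{n = 0}^\infty 2^{-n} r_n .
\]
The $r_n$ lie in $[0,1]$ and are uniformly right-c.e., by Corollary
\ref{cor:right.ce}. Since the terms with $n > N$ contribute at most $2^{-N}$,
the real $r$ is right-c.e. For the same reason,
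$s_n = \sum_{m \neq n} 2^{-m} r_m$ is right-c.e.\ uniformly in $n$.

An oracle that computes the sequence $\{r_n\}_{n \in \N}$ clearly computes
$r$. Conversely, an oracle that computes $r$ approximates $r_n = 2^n(r - s_n)$
from below, uniformly in $n$. Approximations from above need no oracle, so it
computes $\{r_n\}_{n \in \N}$. Hence $X$ computes $\norm{\cdot}_\infty$ on
$(\ell^p)^\#$ if and only if $X$ computes $r$.

Now let $W$ be the c.e.\ set $\{q \in \Q : q > r\}$. An oracle computes $r$ if
and only if it computes $W$: both are computable if $r$ is rational, and
otherwise good enough approximations of $r$ decide whether $q > r$. By Theorem
\ref{thm:criterion}, the degree of $W$ is the isometry degree of
$(\ell^p)^\#$.

When $p = 2$, the isometry degree is $\mathbf{0}$ \cite{PR}. We recall the
argument. The inner product is computable by polarization. Build an
orthonormal list in stages, starting with the empty list. At stage
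$\langle n,k \rangle$, let $w$ be $R(n)$ minus its orthogonal projection onto
the span of the current list. Wait until either $\norm{w}_2 > 0$ or
$\norm{w}_2 < 2^{-k}$ is verified, and in the first case append
$w/\norm{w}_2$. The resulting list has every $R(n)$ in its closed span, so it
is a computable orthonormal basis of $(\ell^2)^\#$. Sending $e_n$ to its $n$th
term gives a computable isometric isomorphism.

This proves Theorem \ref{thm:main.1}. Together with Section \ref{sec:realize},
it proves Theorem \ref{thm:main.2}.

\section{Conclusion}\label{sec:conclusion}

For computable $p \neq 2$, the only information that a computable presentation
of $\ell^p$ can withhold is the supremum norm. Formula \eqref{eq:formula}
supplies approximations of this norm from above, which explains why isometry
degrees are c.e. In particular, the halting set computes an isometric
isomorphism from the standard presentation onto any computable one. Such maps
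can be inverted by search, so we also obtain a proof, free of disintegrations,
of McNicholl's theorem \cite{M17} that $\ell^p$ is $\Delta^0_2$-categorical.

\end{document}
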